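# Asymptotically exact 1D model for the dynamics and expansion of elongated Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a 1D model for a cigar-shaped condensate in a time-dependent trap with harmonic radial confinement. It follows from an expansion of the 3D Gross-Pitaevskii equation in the ratio $\epsilon$ of the radial and axial length scales, at any fixed point of the 1D-3D crossover. Taking the exact 3D ground state as initial condition, we prove three error bounds. For smooth axial motion in a harmonic trap, the leading order of the model gives the density to order $\epsilon$, up to a logarithm. After release, a closed formula gives the wave function at all times to order $\epsilon^{2/3}$, up to logarithms. For smooth flows in a ring or a long-period lattice, the full model gives the density to order $\epsilon^4$. The error of gaussian models does not vanish with $\epsilon$, and no 1D Schrödinger equation with a local nonlinearity can do better than $\epsilon^2$.

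## I. Introduction

Experiments with elongated Bose-Einstein condensates often take place in the dimensional crossover, where the interaction energy is comparable with the radial level spacing $\hbar\omega_\perp$. The radial profile then depends on the local density, and it changes when the trap is modulated or switched off. A 1D reduction of the Gross-Pitaevskii equation (GPE) has to follow both effects.

For a static radial trap, the adiabatic approximation puts each slice of the cloud in its transverse ground state [1]. Its usual forms are the nonpolynomial equation of Salasnich, Parola and Reatto [2], based on a gaussian profile, and the more accurate equation of Muñoz Mateo and Delgado [3]. Kamchatnov and Shchesnovich added radial inertia within the gaussian ansatz [4].

For time-dependent traps, Massignan and Modugno [5] combined the gaussian ansatz with the scaling transformations of [6,7]. Their dynamically rescaled equation (*dr*-GPE) describes both trapped motion and free expansion. Scaling has since been applied to the quasi-1D limit [8] and to self-similar approximations at arbitrary coupling [9].

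These models have been tested against simulations and limiting cases. The error bounds known to us [10,11] require an interaction energy much smaller than $\hbar\omega_\perp$, so that the transverse modes are those of the ideal gas. This holds even in the strong interaction regime of Bao, Le Treust and Méhats [11].

Here we replace the ansatz by a controlled expansion, with the interaction energy of order $\hbar\omega_\perp$. The leading order is the adiabatic approximation in a radially rescaled frame. The next order adds a gradient energy and a radial inertia, whose coefficients we obtain exactly. We then prove that the 3D solution follows the model. To our knowledge, these are the first error bounds for a 1D reduction of the dynamics in the crossover.

Section II derives the model. Section III proves the bounds for harmonic trapping, free expansion and periodic geometries, and compares them with earlier models. All results are analytical.

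## II. The model

Let $\omega_0$ be the initial radial frequency and $a_\perp=\sqrt{\hbar/m\omega_0}$. We measure energies in $\hbar\omega_0$, the transverse coordinate $\mathbf x$ in $a_\perp$, and the axial coordinate $z$ in $a_\perp/\epsilon$. We use a fast time $s$, in units of $1/\omega_0$, and a slow time $t=\epsilon s$. In a harmonic trap we take $\epsilon=\omega_z/\omega_0$, so that the axial potential is $z^2/2$.

With $r=|\mathbf x|$, the GPE for repulsive interactions is

$$
i\partial_s\Psi=\Big[-\frac{\epsilon^2}{2}\partial_z^2+V-\frac12\nabla_\perp^2+\frac12\omega^2(s)r^2+|\Psi|^2\Big]\Psi ,\tag{1}
$$

where $V$ depends on $z$ and on time. For $N$ atoms with scattering length $a$, the norm is $\int|\Psi|^2=\bar N=4\pi\epsilon Na/a_\perp$. We let $\epsilon\to0$ at any fixed $\bar N$.

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_\perp$ for the $L^2$ product and norm in $\mathbf x$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those in $(\mathbf x,z)$. The sign $\lesssim$ hides a constant independent of $\epsilon$. Solutions of (1) are global, smooth and rapidly decaying for the data used here (see, e.g., [12]), which justifies our integrations by parts.

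The cubic nonlinearity is scale invariant in two dimensions [7,13]. We therefore rescale only the radial coordinates:

$$
\Psi=\frac1b\,e^{ib_sr^2/2b}\,\Phi(\mathbf x/b,z,t),\qquad b_{ss}+\omega^2b=b^{-3},\tag{2}
$$

with $b(0)=1$ and $b_s(0)=0$. This gives exactly

$$
i\epsilon\Phi_t=-\frac{\epsilon^2}{2}\Phi_{zz}+V\Phi+\kappa\,(H+|\Phi|^2)\Phi,\tag{3}
$$

where $\kappa=b^{-2}$ and $H=\frac12(-\nabla_\perp^2+r^2)$. The line density $\rho=|\Phi|_\perp^2$ and the current $J=\epsilon\,\mathrm{Im}\langle\Phi,\Phi_z\rangle$ obey

$$
\begin{gathered}
\rho_t+J_z=0,\qquad J_t+\Pi_z=-\rho V_z,\\
\Pi=\epsilon^2|\Phi_z|_\perp^2-\frac{\epsilon^2}{4}\rho_{zz}+\frac\kappa2\int|\Phi|^4d^2x .
\end{gathered}\tag{4}
$$

Our aim is to express $\Pi$ through $\rho$ and $J$.

Let $e(n)$ be the minimum of $E_\perp[Q]=\langle Q,HQ\rangle+\frac12\int |Q|^4d^2x$ at $|Q|_\perp^2=n$. It is attained at a unique positive function $Q(r;n)=\sqrt n\,\phi(r;n)$ [14], which satisfies

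$$
LQ=0,\qquad L=H+Q^2-\mu(n),\qquad \mu=e' .\tag{5}
$$

A prime denotes $d/dn$. Being positive, $\phi$ is the ground state of $L$. Hence $L$ has a gap above zero, uniformly for bounded $n$. By the implicit function theorem, $\phi$ is analytic in $n$, including at $n=0$, with values in rapidly decaying smooth functions.

The operator $L_+=L+2Q^2$ is positive for $n>0$, and

$$
L_+Q=2Q^3,\qquad L_+Q'=\mu'Q,\qquad\langle Q,Q'\rangle=\tfrac12 .\tag{6}
$$

Thus $\mu'>0$, with $\mu'(0)=1/2\pi$. We define

$$
\begin{gathered}
p=n\mu-e=\tfrac12\int Q^4d^2x,\qquad Z=Q-2nQ',\\
K=|Q'|_\perp^2,\qquad M=\tfrac12\langle Z,L^{-1}Z\rangle .
\end{gathered}\tag{7}
$$

Here $Z\perp Q$, and $L^{-1}$ acts on the functions orthogonal to $Q$.

Now write $\Phi=e^{iS(z,t)/\epsilon}A$, and set

$$
u=S_z,\qquad D_t=\partial_t+u\partial_z,\qquad \mathcal T=D_t+\tfrac12u_z,\qquad \kappa h=-\big(S_t+\tfrac12u^2+V\big).
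$$

Equation (3) becomes

$$
i\epsilon\mathcal TA=-\frac{\epsilon^2}{2}A_{zz}+\kappa(H-h+|A|^2)A .\tag{8}
$$

We look for a formal solution $A=Q(r;n)+i\epsilon Y+\epsilon^2X$, $h=\mu(n)+\epsilon^2\nu$, where $n=n(z,t)$ and $X,Y$ are real and orthogonal to $Q$. The imaginary and real parts of (8) are

$$
\kappa LY=\mathcal TQ+O(\epsilon^2),\tag{9}
$$

$$
\kappa(L_+X-\nu Q+QY^2)=\tfrac12Q_{zz}-\mathcal TY+O(\epsilon^2).\tag{10}
$$

The remainders are polynomials in $Q,X,Y,\nu$ and their derivatives.

The map $(X,\nu)\mapsto L_+X-\nu Q$ is invertible, because $\langle Q,L_+^{-1}Q\rangle>0$. Therefore (10) and the part of (9) orthogonal to $Q$ determine $X,Y,\nu$ in terms of $n$ and $u$, order by order in $\epsilon^2$.

Two scalar equations remain: the component of (9) along $Q$, and the definition of $h$. We expand $n$ and $S$ in powers of $\epsilon^2$. At lowest order these equations give the hydrodynamic system

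$$
n_t+(nu)_z=0,\qquad D_tu+V_z+\kappa\,\partial_z\mu(n)=0 .\tag{11}
$$

At every higher order they give its linearization, with a source known from the lower orders. For $n>0$ this is a linear hyperbolic system, so the series exists as long as (11) has a smooth positive solution.

We now evaluate $\Pi$ on this series, omitting terms of order $\epsilon^4$. We have $\rho=n+\epsilon^2|Y|_\perp^2$, and the first term of $\Pi$ equals $J^2/\rho+\epsilon^2Kn_z^2$. The last term is

$$
\kappa p(n)+\epsilon^2\kappa\big(2\langle Q^3,X\rangle+\langle Q^2,Y^2\rangle\big).
$$

By (6), $2\langle Q^3,X\rangle=\langle Z,L_+X\rangle$, so (10) eliminates $X$. With $L'=2QQ'-\mu'$, the last term becomes

$$
\kappa p(\rho)+\epsilon^2\Big[\tfrac12\langle Z,Q_{zz}\rangle+\kappa n\langle Y,L'Y\rangle-\langle Z,\mathcal TY\rangle\Big].
$$

Since $\langle Q,Q''\rangle=-K$,

$$
\langle Z,Q_{zz}\rangle=(\tfrac12-2nK)n_{zz}-(K+nK')n_z^2 .
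$$

At lowest order $D_tn=-nu_z$, so (9) gives $Y=\sigma\zeta/2$ with $\sigma=u_z/\kappa$ and $\zeta=L^{-1}Z$. Using also the derivative of $L\zeta=Z$ with respect to $n$, we find

$$
\kappa n\langle Y,L'Y\rangle=\tfrac14n\sigma u_z\big(\langle Z',\zeta\rangle-\langle Z,\zeta'\rangle\big),
$$

$$
\langle Z,\mathcal TY\rangle=MD_t\sigma+\tfrac12\sigma u_z\big(M-n\langle Z,\zeta'\rangle\big).
$$

The difference of these two expressions is $-MD_t\sigma+\frac12\sigma u_z(nM'-M)$.

Collecting terms, and writing $n,u$ for $\rho,J/\rho$, we obtain the model:

$$
n_t+(nu)_z=0,\qquad nD_tu+nV_z+\partial_z\big[\kappa p(n)+\epsilon^2P\big]=0,\tag{12}
$$

$$
P=-nKn_{zz}+\frac{K-nK'}{2}\,n_z^2-MD_t\Big(\frac{u_z}{\kappa}\Big)+\frac{nM'-M}{2\kappa}\,u_z^2 .\tag{13}
$$

The functions $p,K,M$ contain no parameters and need to be computed only once. For constant $V$ and $\kappa$ the model conserves the energy

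$$
\int\Big[\tfrac12nu^2+nV+\kappa e+\frac{\epsilon^2}{2}\Big(Kn_z^2+\frac M\kappa u_z^2\Big)\Big]dz .
$$

The coefficient $K=1/4n+n|\phi'|_\perp^2$ contains the quantum pressure and the cost of varying the radial profile along $z$. The latter was identified, and then neglected, in [5,15]. The coefficient $M$ is the inertia of the radial flow that accompanies an axial compression. It has the form of a cranking mass [16], and it enters as in the Green-Naghdi equations for shallow water [17].

If we set $K=1/4n$ and $M=0$, Eq. (12) is the hydrodynamic form of

$$
i\epsilon\psi_t=-\frac{\epsilon^2}{2}\psi_{zz}+V\psi+\kappa\,\mu(|\psi|^2)\psi .\tag{14}
$$

For $\kappa=1$ this is the adiabatic equation of [1,3]. With the gaussian estimate of $\mu$, it is the *dr*-GPE at unit axial scale factor.

The inertia has a simple lower bound. The virial theorem gives $\int r^2Q^2d^2x=e$. It follows that $\langle Z,r^2Q\rangle=-p$ and $\langle r^2Q,Lr^2Q\rangle=2e$, and the Cauchy-Schwarz inequality yields

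$$
M\ge \frac{p^2}{4e}>0 .\tag{15}
$$

In particular $Z=-2n^{3/2}\phi'\ne0$, so $K>1/4n$ at every positive density.

## III. Applications

### A. Harmonic trapping

Let $\Phi(0)$ be the positive 3D ground state in the axial potential $z^2/2$. Its local density approximation $n_0(z)$ is defined by $\mu(n_0)=\mu_0-z^2/2$ where the right side exceeds 1, and by $n_0=0$ elsewhere. The constant $\mu_0$ is fixed by $\int n_0\,dz=\bar N$.

For $t>0$, $V$ may be any potential that is smooth in $z$, with $|V_z|\lesssim1+|z|$ and bounded higher $z$ derivatives. We put $\lambda=\ln(1/\epsilon)$ and $\delta=\epsilon^{2/3}$.

**Theorem 1.** *Assume that the following hold on $0\le t\le T$, uniformly in $\epsilon$.*

*(a) $\kappa$, $1/\kappa$ and $\int(\kappa_t)_+dt$ are bounded.*

*(b) Equations (11), with initial data $(n_0,0)$, have a solution on a bounded moving interval. The fields $n,u$ and their $z$ derivatives are bounded, and $n$ is comparable to the distance from the nearest edge.*

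*Then, for $0\le t\le T$,*

$$
\big\||\Phi|^2-Q^2(r;n)\big\|+\int\big(|\rho-n|+|J-nu|\big)dz\lesssim\epsilon\sqrt\lambda .\tag{16}
$$

Condition (b) excludes shocks. For fixed analytic $V$ and $\kappa$ it holds for some $T>0$. Indeed, the position $\mathcal Z(z_0,t)$ of a fluid element obeys

$$
\mathcal Z_{tt}=-V_z-\frac{\kappa}{\mathcal Z_{z_0}}\,\partial_{z_0}\mu\big(n_0/\mathcal Z_{z_0}\big).
$$

The coefficients continue analytically across the edges, so the Cauchy-Kovalevskaya theorem applies.

*Proof.* We use a modulated energy [18], with a correction that accounts for the radial flow.

*Step 1: the functional.* Take any smooth fields $u(z,t)$ and $h(z,t)$. Define $n$ by $\mu(n)=h$ where $h>1$, and by $n=0$ elsewhere. Put $L=H+Q^2-h$, $\eta=|\Phi|^2-Q^2$ and $\mathcal D=-i\epsilon\partial_z-u$, and define

$$
\begin{gathered}
\mathcal H=\tfrac12\|\mathcal D\Phi\|^2+\kappa\int F\,dz,\\
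F=E_\perp[\Phi]-h\rho+p=\langle\Phi,L\Phi\rangle+\tfrac12|\eta|_\perp^2 .
\end{gathered}\tag{17}
$$

In each slice write $\Phi=c\,\phi+\Phi^\perp$ with $\Phi^\perp\perp\phi$. Then

$$
\begin{gathered}
|\Phi^\perp|_\perp^2+(1-h)_+\rho+|\eta|_\perp^2\lesssim F,\\
\big||c|^2-n\big|+|\rho-n|\lesssim F^{1/2}+F .
\end{gathered}\tag{18}
$$

The first line follows from the gap of $L$. The second follows from

$$
\langle\phi^2,\eta\rangle=(|c|^2-n)\int\phi^4d^2x+O\big(|c||\Phi^\perp|_\perp+|\Phi^\perp|_\perp^2\big).
$$

Let $E=\frac{\epsilon^2}{2}\|\Phi_z\|^2+\kappa\int E_\perp dz$. Then

$$
\mathcal H=E+\int\big[(\tfrac12u^2-\kappa h)\rho-uJ+\kappa p\big]dz,\qquad \frac{dE}{dt}=\int(\kappa_tE_\perp-V_zJ)\,dz .
$$

Using (4) and $dp/dh=n$, we obtain the identity

$$
\begin{aligned}
\frac{d\mathcal H}{dt}=\int dz\Big[&\kappa_tF-u_z\Big(|\mathcal D\Phi|_\perp^2+\frac\kappa2|\eta|_\perp^2\Big)+\frac{\epsilon^2}{4}u_{zzz}\rho\\
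&-R\,\mathrm{Re}\langle\Phi,\mathcal D\Phi\rangle-\kappa\int\eta\,(u_zQ^2+D_th)\,d^2x\Big],
\end{aligned}\tag{19}
$$

where $R=D_tu+V_z+\kappa h_z$.

*Step 2: the initial value.* At $t=0$ take $u=0$ and $h=\mu_0-z^2/2$. At fixed norm, $\mathcal H$ is then the GP energy plus a constant, so $\Phi(0)$ minimizes it.

Let $f$ be $\sqrt{n_0}$, cut off smoothly in the region $\delta<n_0<2\delta$ and normalized to $\int f^2dz=\bar N$. Since $n_0$ vanishes linearly at the edges,

$$
\|f-\sqrt{n_0}\|\lesssim\delta,\quad \|f^2-n_0\|^2\lesssim\delta^3,\quad\|f_z\|^2\lesssim\lambda,\quad\|f_{zz}\|\lesssim\delta^{-1},\tag{20}
$$

in the norm of $L^2(dz)$. The trial function $f\phi(r;n_0)$ gives $\mathcal H(0)\lesssim\epsilon^2\lambda$.

*Step 3: the correction.* For $t>0$ take $u$ and $h=\mu(n)$ from the solution in (b). Extend them smoothly outside the cloud, with $u$ of compact support, $h=\mu_0-z^2/2$ at large $|z|$, and $1-h$ comparable to $d+d^2$ at distance $d$ from the cloud.

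Both $R$ and $D_th$ vanish at the edges, so $R^2+|D_th|\lesssim1-h$ outside. Inside, $R=0$ and $D_th=-n\mu'u_z$. By (18) and (19),

$$
\frac{d\mathcal H}{dt}\le C\big(1+(\kappa_t)_+\big)(\mathcal H+\epsilon^2)-\kappa\int u_z\Lambda\eta\,d^2x\,dz,\qquad\Lambda=Q^2-n\mu' .
$$

The last term is linear in $\eta$ and must be removed. Set $\Xi=Z/\sqrt n=-2n\phi'$ and $\xi=\langle\Xi,\Phi\rangle$, and define

$$
\mathcal C=\epsilon\int u_z\,\mathrm{Im}(\bar c\,\xi)\,dz=\epsilon(\Phi,B\Phi).
$$

The transverse operator $B$ is Lipschitz in $(z,t)$ and equals $i$ times a real antisymmetric operator. Thus $B$ and $D_tB$ have zero expectation in $\phi$, which gives $|\mathcal C|+\epsilon|(\Phi,(D_tB)\Phi)|\lesssim\epsilon\mathcal H^{1/2}$. From (3),

$$
\frac{d\mathcal C}{dt}=\epsilon(\Phi,(D_tB)\Phi)+\epsilon\,\mathrm{Re}(B_z\Phi,\mathcal D\Phi)-\kappa\int u_z\Gamma\,dz,
$$

$$
\Gamma=\mathrm{Re}\big[\bar c\,\langle\Xi,(L+\eta)\Phi\rangle-\bar\xi\,\langle\phi,\eta\Phi\rangle\big].
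$$

We claim that

$$
\Gamma=\int\Lambda\eta\,d^2x+O(F).\tag{21}
$$

If $F\ge1$, then $\int|\Phi|^4d^2x+\rho\lesssim F$, and both sides are $O(F)$ by Hölder's inequality. If $F\le1$, then (18) gives

$$
\Gamma=\mathrm{Re}\big(\bar c\,\langle L\Xi,\Phi\rangle\big)+n\int\phi\,\Xi\,\eta\,d^2x+O(F).
$$

By (6), $L\Xi=g\phi$ with the bounded function $g=2\Lambda-2n\phi\,\Xi$. Moreover $\langle\phi,g\phi\rangle=\langle L\phi,\Xi\rangle=0$. Hence

$$
\int g\eta\,d^2x=2\,\mathrm{Re}\big(\bar c\,\langle L\Xi,\Phi\rangle\big)+O(F),
$$

which proves (21).

The linear term therefore cancels in the derivative of $\tilde{\mathcal H}=\mathcal H-\mathcal C+C_0\epsilon^2$. For large $C_0$ this quantity is comparable to $\mathcal H+\epsilon^2$, and $d\tilde{\mathcal H}/dt\lesssim(1+(\kappa_t)_+)\tilde{\mathcal H}$. Gronwall's lemma gives $\mathcal H\lesssim\epsilon^2\lambda$. Finally, (18) and $J-u\rho=\mathrm{Re}\langle\Phi,\mathcal D\Phi\rangle$ give (16). ∎

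A gaussian does not solve (5) for any $n>0$. By Theorem 1, the error in the 3D density of the models [2,4,5] thus stays bounded away from zero however elongated the trap is.

### B. Free expansion

We keep the same initial state and let $\omega$ and $V$ be piecewise continuous functions of the fast time $s$, independent of $\epsilon$. We assume that both vanish for $s\ge s_1$. This includes sudden release, ramps, a finite number of modulation cycles and lensing pulses.

**Theorem 2.** *Let $\tau(s)=\int_0^s\kappa\,ds'$ and $\Theta=\int_0^sV\,ds'+\tau(s)(\mu_0-z^2/2)$. Then*

$$
\sup_{s\ge0}\Big\|\Phi-e^{i\epsilon^2s\partial_z^2/2}\big[e^{-i\Theta}Q(r;n_0)\big]\Big\|\lesssim\epsilon^{2/3}\lambda^{3/2}.\tag{22}
$$

*Proof.* For $s\ge s_1$, $b^2$ is a quadratic polynomial with positive leading coefficient. So $b$ is comparable to $1+s$ and eventually increasing, and $\tau$ is bounded.

*Step 1: energy.* Use (19) with $h=\mu_0-z^2/2$ and $u=-\epsilon\Theta_z$. Then

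$$
u_z,\ u_{zzz}=O(\epsilon),\qquad |R|=|uu_z|\lesssim\epsilon^2(1+|z|),\qquad|D_th|\lesssim\epsilon(1+z^2).
$$

By (18),

$$
\int(1+z^2)|\rho-n_0|\,dz\lesssim(\mathcal H/\kappa)^{1/2}+\mathcal H/\kappa .
$$

For $t\le1$ we also have $\kappa^{-1/2}\lesssim1/\epsilon$. Therefore

$$
d\mathcal H/dt\le(\kappa_t/\kappa)_+\mathcal H+C(\mathcal H+\epsilon^2),
$$

and $\mathcal H\lesssim\epsilon^2\lambda$ for $s\le1/\epsilon$.

*Step 2: initial wave function.* At $s=0$ we have $c>0$ and

$$
|\Phi-Q|_\perp^2=(c-\sqrt{n_0})^2+|\Phi^\perp|_\perp^2 .
$$

Use (18) and $(c-\sqrt{n_0})^2\le\min\{|c^2-n_0|,(c^2-n_0)^2/n_0\}$. The right side above is then $\lesssim F/\delta$ at distances larger than $\delta$ from the edges, and $\lesssim\delta+F/\delta$ closer to them. Integration gives $\|\Phi(0)-Q\|\lesssim\delta\sqrt\lambda$.

*Step 3: times $s\le s_*=1/\delta$.* Let $G=e^{-i\Theta}f\phi(r;n_0)$. It satisfies $LG=0$ and $iG_s=(V+\kappa h)G$. The operator acting on $\Phi$ in (3) is self-adjoint, so

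$$
\frac{d}{ds}\|\Phi-G\|\le\frac{\epsilon^2}{2}\|G_{zz}\|+\kappa\|\eta G\|\lesssim\frac{\epsilon^2}{\delta}+\frac{\epsilon\sqrt\lambda}{1+s}.
$$

Hence $\|\Phi-G\|\lesssim\delta\sqrt\lambda$ up to $s_*$.

*Step 4: times $s\ge s_*$.* For small $\epsilon$, $V=0$ and $\kappa$ decreases in this range, so $E$ decreases. Step 1 gives $E(s_*)\lesssim\epsilon^2\lambda+\kappa(s_*)\lesssim\delta^2$. Thus $\kappa\int|\Phi|^4\lesssim\delta^2$ at all later times.

Define the linear evolution

$$
\Phi_L=e^{i\epsilon^2(s-s_*)\partial_z^2/2}\,e^{-i[\tau(s)-\tau(s_*)]H}\,G(s_*).
$$

The transverse propagator preserves the norm $|H\cdot|_\perp$, which controls the maximum over $\mathbf x$. The Sobolev inequality in $z$ and the explicit free propagator then give

$$
\|\Phi_L\|_\infty\lesssim\min\big\{\sqrt\lambda,\ [\epsilon^2(s-s_*)]^{-1/2}\big\}.
$$

As in Step 3,

$$
\frac{d}{ds}\|\Phi-\Phi_L\|\le\kappa\big\||\Phi|^2\Phi_L\big\|\lesssim\frac\delta s\,\|\Phi_L\|_\infty .
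$$

The integral of the right side over $s\ge s_*$ is $O(\delta\lambda^{3/2})$.

*Step 5: comparison.* By (20), replacing $f$ with $\sqrt{n_0}$ costs $O(\delta)$. Free axial propagation over a time at most $s_*$ changes $G$ by $O(\epsilon^2s_*/\delta)=O(\delta)$. Also $\tau(\infty)-\tau(s_*)=O(\delta)$. So $G$ for $s\le s_*$, and $\Phi_L$ for $s\ge s_*$, differ from the expression in (22) by $O(\delta)$. ∎

For sudden release, $b=\sqrt{1+s^2}$ and $\tau=\arctan s$. The final distribution of the axial wave number $k$, in units of $\epsilon/a_\perp$, is then

$$
\mathcal P(k)=\frac1{2\pi}\int d^2x\,\Big|\int dz\,e^{-ikz+i\pi z^2/4}\,Q(r;n_0(z))\Big|^2,\tag{23}
$$

with an $L^1$ error of order $\epsilon^{2/3}\lambda^{3/2}$. The interactions act as a diverging lens whose strength does not depend on $\bar N$.

For large $\bar N$, stationary phase gives $k=\pi z/2$, the Castin-Dum expansion velocity [6]. For small $\bar N$ the cloud is too short to feel the lens, and (23) is the in-trap momentum distribution. Equation (23) covers the crossover between these limits.

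### C. Rings and long-period lattices

Now let $z$ be periodic, with a fixed period. This describes a ring whose curvature is neglected, or a periodic state in a lattice with spacing much larger than $a_\perp$.

Let $V(z,t)$ and $\kappa(t)>0$ be smooth and time independent for $t\le0$, where $\kappa=1$. The corresponding radial frequency is given by $\omega^2=b^{-4}-\epsilon^2b_{tt}/b$. Again $\Phi(0)$ is the exact positive ground state.

We call a family $(n^\epsilon,u^\epsilon)$ *admissible* if it has three properties:

- It is bounded in every $C^k$, and $n^\epsilon$ is bounded away from zero, uniformly in $\epsilon$.
- For $t\le0$ it is static, with $u^\epsilon=0$ and $\int n^\epsilon dz=\bar N$.
- It satisfies (12)-(13) up to $O(\epsilon^4)$ in every $C^k$.

**Theorem 3.** *Suppose that (11) has a smooth solution with $n>0$ for $t\le T$, which is at rest with $\int n\,dz=\bar N$ for $t\le0$. Then admissible families exist, and each of them satisfies*

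$$
\sup_{z,\ 0\le t\le T}|\rho-n^\epsilon|\lesssim\epsilon^4 .\tag{24}
$$

*Moreover, the series of Section II approximates $\Phi$ in $L^2$ to every order in $\epsilon$.*

*Proof.* As in the WKB theory of [19], we prove the stability of a high-order approximate solution. The additional difficulty is that the zero mode $Q$ of $L$ changes with time.

*Step 1: setting.* For $t\le0$ we take the static series, in which $Y=0$ and $S$ is a constant times $t$. At each order, $\mu'>0$ and the norm determine the correction to $n$. We continue the series to $t=T$ as in Section II.

Fix $q\ge7$, and truncate the series so that $\mathcal R=i\epsilon\mathcal TA-\mathcal LA$ is $O(\epsilon^q)$ with all derivatives and radial weights. Here

$$
\mathcal L=-\frac{\epsilon^2}{2}\partial_z^2+\kappa(H-h+|A|^2)=-\frac{\epsilon^2}{2}\partial_z^2+\kappa L+O(\epsilon^2),
$$

and the last term is a bounded smooth function. Multiplying $A$ by a constant $1+O(\epsilon^q)$, we may assume $\|A(0)\|^2=\bar N$.

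Let $v=v_1+iv_2=e^{-iS/\epsilon}\Phi-A$, and now put $\eta=|A+v|^2-|A|^2$. Then

$$
i\epsilon\mathcal Tv=\mathcal G-\mathcal R,\qquad\mathcal G=\mathcal Lv+\kappa\eta(A+v).\tag{25}
$$

Define

$$
\mathcal E_0=(v,\mathcal Lv)+\frac\kappa2\|\eta\|^2,\qquad y^2=(v,Lv)+\|\eta\|^2+\epsilon^2\|v_z\|^2+\epsilon^2\|v\|^2 .
$$

For large $C_0$, the quantity $\mathcal E_0+C_0\epsilon^2\|v\|^2$ is comparable to $y^2$.

*Step 2: initial value.* At $t=0$, both $A$ and $v$ are real. The GP energy of $\Phi$ minus that of $A$ equals $\mathcal E_0-2(\mathcal R,v)$, and it is not positive. So $\mathcal E_0\lesssim\epsilon^q\|v\|$.

On $r\le1$, $A$ is bounded below by a positive constant, and $|\eta|=|v|(\Phi+A)\ge|v|A$. Together with the gap of $L$, this gives $\|v\|\lesssim y$. Therefore $y(0)\lesssim\epsilon^q$.

*Step 3: bounds.* Assume for the moment that $y\le\epsilon^2$. With $v^\perp$ the part of $v$ orthogonal to $Q$ in each slice, we have

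$$
\epsilon\|v\|_{H^1}+\|v^\perp\|+\|v_1\|\lesssim y .\tag{26}
$$

Only the last term needs an argument. The Sobolev inequality gives $\||v|^2\|\lesssim y^2/\epsilon^2\le y$. Since $2Qv_1=\eta-|v|^2+O(\epsilon|v|)$, it follows that $\|Qv_1\|\lesssim y$. Then $\|v_1\|^2\lesssim(v_1,L_+v_1)\lesssim y^2$.

*Step 4: time derivatives.* We write $\simeq$ for equality up to $O(y^2+\epsilon^{q-2}y)$. Direct differentiation gives

$$
\begin{aligned}
\frac{d\mathcal E_0}{dt}={}&2\,\mathrm{Re}(\mathcal G,\mathcal Tv)+(v,[\mathcal T,\mathcal L]v)\\
&+2\kappa\big(\eta,\mathrm{Re}(\bar v\,\mathcal TA)\big)+\tfrac12\big(\eta,(\kappa_t-\kappa u_z)\eta\big).
\end{aligned}
$$

By (25), only $\mathcal R$ contributes to the first term, which is therefore $\simeq0$. The third term is $\simeq0$ by (26), because $\mathcal TA$ is real up to $O(\epsilon)$. The fourth is $O(y^2)$. In the second we use $[\mathcal T,\partial_z^2]=-2\partial_zu_z\partial_z-\frac12u_{zzz}$, which leaves $\kappa(v,(D_tL)v)$.

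Put $\alpha=\langle Q,v_2\rangle/n$, so that $v_2=\alpha Q+v_2^\perp$. Differentiating $LQ=0$ gives $(D_tL)Q=-LD_tQ$. Hence

$$
\frac{d\mathcal E_0}{dt}\simeq-2\kappa\int\alpha\,\langle D_tQ,Lv_2\rangle\,dz .\tag{27}
$$

This term can be as large as $y^2/\epsilon$. To cancel it, set $\beta=\langle D_tQ,v_1\rangle$ and $\mathcal E_1=2\epsilon\int\alpha\beta\,dz$. By (26), $|\mathcal E_1|\lesssim\epsilon\|v\|y$. By (25),

$$
\frac{d\mathcal E_1}{dt}\simeq2\int\Big[\alpha\,\langle D_tQ,\mathrm{Im}\,\mathcal G\rangle-\frac\beta n\langle Q,\mathrm{Re}\,\mathcal G\rangle\Big]dz .
$$

We consider the three parts of $\mathcal G$ in turn.

- The part $\kappa Lv$ gives the opposite of (27), since $LQ=0$.
- The rest of $\mathcal Lv$ gives $O(\epsilon^2\|v\|_{H^1}^2)=O(y^2)$ after one integration by parts.
- The part $\kappa\eta(A+v)$ gives at most a constant times
$$
\|\eta\|\big[\epsilon\|\alpha\|+\|\beta\|+(\|\alpha\|_\infty+\|\beta\|_\infty)\|v\|\big]\lesssim y^2+y^3/\epsilon^2\lesssim y^2 .
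$$

Finally,

$$
\frac{d}{dt}\,\epsilon^2\|v\|^2\simeq2\epsilon\kappa\big(\eta,\mathrm{Im}(\bar vA)\big)\simeq0 .
$$

For large $C_0$, the sum $\mathcal E=\mathcal E_0+\mathcal E_1+C_0\epsilon^2\|v\|^2$ is comparable to $y^2$, and $d\mathcal E/dt\simeq0$. Gronwall's lemma gives $y\lesssim\epsilon^{q-2}$. By continuity, the assumption $y\le\epsilon^2$ then holds up to $T$ for small $\epsilon$. Thus $\|v\|_{H^1}\lesssim\epsilon^{q-3}$, which proves the last statement of the theorem. It also gives $\sup_z|\rho-|A|_\perp^2|\lesssim\epsilon^4$.

*Step 5: the model.* The density and current of $e^{iS/\epsilon}A$ satisfy (4) up to $O(\epsilon^{q-1})$. By the computation of $\Pi$ in Section II, they define an admissible family.

The difference between this family and any other obeys a linear symmetrizable hyperbolic system. Its source is $\epsilon^2$ times the difference of $P_z/n$, plus $O(\epsilon^4)$. Its initial value is controlled by the same source, through the static equation, $\mu'>0$ and the common norm. The standard energy estimate first shows that the difference is $O(\epsilon^2)$ in every $C^k$. The source is then $O(\epsilon^4)$, and a second application gives (24). ∎

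Theorem 3 limits the accuracy of the earlier models. For $\kappa=1$ and a weak potential $V\propto\cos kz$, the linear response $n_1$ of a uniform condensate follows from (12):

$$
\Big(1+\epsilon^2k^2\frac Mn\Big)\partial_t^2n_1+\big(n\mu'k^2+\epsilon^2nKk^4\big)n_1=-nk^2V .\tag{28}
$$

Consider any equation of the form (14), with $\mu$ replaced by a smooth function $\tilde\mu$ independent of $\epsilon$. Its response is (28) with $\tilde\mu'$ in place of $\mu'$, $K=1/4n$ and $M=0$. If $\tilde\mu'\ne\mu'$, its error is of order one. If $\tilde\mu'=\mu'$, it still has an error of order $\epsilon^2$ for a weak static potential, because $K>1/4n$. Hence no choice of local nonlinearity reaches the accuracy (24).

Three known results provide independent checks on the coefficients.

First, inserting the optimal gaussian for $Q$ and the bound (15) for $M$ in (28) reproduces the dispersion relation of [4]. At high density the gaussian overestimates $n\mu'$ by the factor $3/(2\sqrt2)$, for any $\epsilon$.

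Second, the Thomas-Fermi profile $Q^2=(\mu-r^2/2)_+$ gives $n\mu'=\mu/2$ and $M=n\mu/24$, and the $K$ term is then negligible. For physical wave number $k$, cloud radius $R_\perp$ and sound speed $c_s$, Eq. (28) gives the frequency $c_sk(1-k^2R_\perp^2/96)$. This is Zaremba's result [20].

Third, we can apply the same $M$ formally to the mode $u\propto z$ of a harmonically trapped cloud. Its inertia increases by the fraction $\epsilon^2\int M\,dz/\int nz^2dz=\epsilon^2/8$. The squared frequency becomes $\frac52\omega_z^2(1-\epsilon^2/8)$, in agreement with the expansion of Stringari's 3D formula [21].

## IV. Conclusions

Equations (2), (12) and (13) form a 1D model that needs no assumption on the radial profile and applies throughout the dimensional crossover. We proved that its leading order is the limit of the 3D GPE for smooth motion in a harmonic trap. For smooth flows of positive density in a periodic geometry, the full model has an error of order $\epsilon^4$. We also obtained the wave function of a released condensate, with an error bound that is uniform in the time of flight.

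The bounds are asymptotic, and we have not evaluated their constants. They do not cover shocks, solitons or lattices on the scale $a_\perp$. They also exclude large radial oscillations sustained over an axial period, which are known to excite Faraday waves [22]. Two questions remain open: whether (12)-(13) has exact solutions with bounds uniform in $\epsilon$, and how to carry the second-order accuracy through the edge of a trapped cloud.

## References

[1] A. D. Jackson, G. M. Kavoulakis, and C. J. Pethick, Phys. Rev. A **58**, 2417 (1998); P. Leboeuf and N. Pavloff, Phys. Rev. A **64**, 033602 (2001); C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).

[2] L. Salasnich, A. Parola, and L. Reatto, Phys. Rev. A **65**, 043614 (2002).

[3] A. Muñoz Mateo and V. Delgado, Phys. Rev. A **77**, 013617 (2008).

[4] A. M. Kamchatnov and V. S. Shchesnovich, Phys. Rev. A **70**, 023604 (2004).

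[5] P. Massignan and M. Modugno, Phys. Rev. A **67**, 023614 (2003); arXiv:cond-mat/0205516.

[6] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[7] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).

[8] A. del Campo, arXiv:1010.2854.

[9] M. Modugno, G. Pagnini, and M. A. Valle-Basagoiti, Phys. Rev. A **97**, 043604 (2018); D. C. Marinica *et al.*, arXiv:2609.13497.

[10] N. Ben Abdallah, F. Méhats, C. Schmeiser, and R. M. Weishäupl, SIAM J. Math. Anal. **37**, 189 (2005).

[11] W. Bao, L. Le Treust, and F. Méhats, Nonlinearity **28**, 755 (2015).

[12] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[13] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[14] E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **224**, 17 (2001).

[15] T. Lahaye *et al.*, *Propagation of guided cold atoms*, arXiv:cond-mat/0211661, Appendix C.

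[16] D. R. Inglis, Phys. Rev. **96**, 1059 (1954).

[17] A. E. Green and P. M. Naghdi, J. Fluid Mech. **78**, 237 (1976).

[18] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000); F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).

[19] E. Grenier, Proc. Am. Math. Soc. **126**, 523 (1998); D. Chiron and F. Rousset, Commun. Math. Phys. **288**, 503 (2009).

[20] E. Zaremba, Phys. Rev. A **57**, 518 (1998).

[21] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[22] P. Engels, C. Atherton, and M. A. Hoefer, Phys. Rev. Lett. **98**, 095301 (2007).
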